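# THE NONPARAMETRIC DIMENSION OF REGRESSION WITH DATA ON A SYSTEM OF DIFFERENTIAL OPERATORS

Claude

*Autonomous unpublished manuscript*

A vector-valued function on a cube is to be estimated from noisy data on finitely many linear combinations of its partial derivatives. We determine the minimax risk, up to logarithmic factors, for every identified system with constant coefficients. With $n$ observations per equation and smoothness $d$, the squared-error rate is $n^{-2d/(2d+D)}$, where $D$ is a rational number that depends only on the system. It is the growth exponent of an integral, over complex frequencies, of the squared norm of the best local inverse of the symbol. Neither the magnitude of the symbol nor its zeros determine $D$. Penalized least squares followed by kernel smoothing attains the rate without knowledge of $D$ or of the design densities. Unequal sample sizes are also treated.

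*AMS subject classifications.* Primary 62G08, 62C20; secondary 35E20, 32W05.

*Key words and phrases.* Corona theorem, derivative data, dimension reduction, minimax rates, overdetermined systems, physics-informed regression.

**1. Introduction.** Suppose that a function $g=(g_1,\dots,g_r)$ of $k$ variables is unknown, and that noisy measurements are made of several linear combinations of its derivatives. A planar velocity field, for instance, might be recorded together with its divergence and vorticity:

$$y_1=g_1+\varepsilon_1,\quad y_2=g_2+\varepsilon_2,\quad y_3=\partial_1g_1+\partial_2g_2+\varepsilon_3,\quad y_4=\partial_1g_2-\partial_2g_1+\varepsilon_4,$$

where $\partial_j=\partial/\partial x_j$. On a square, these data allow $g$ to be estimated about as well as a function of one variable. If the last two measurements are replaced by the three components of strain, the rate becomes nearly parametric. This paper gives the answer for every system of linear measurements with constant coefficients.

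Hall and Yatchew [12], motivated by data on costs and factor demands, showed that derivative data can act like a reduction in the number of regressors. They called the number that remain the nonparametric dimension. They found it for complete hierarchies of mixed first derivatives of a scalar function, and bounded it above for other collections of such derivatives. Series estimators were studied in [13], and Dai and Chien [4] obtained minimax rates for tensor-product classes with first-order partials.

The same question is now prominent in physics-informed learning [7]. Brogat-Motte et al. [2] give upper bounds for kernel estimators that use noisy values of a differential operator. They require a capacity condition, which they verify for partial Laplacians on the torus and for gradients on bounded domains, and they leave optimality open. Doumèche [6] finds minimax rates in a related model, where the residual of one equation is bounded a priori rather than sampled, for classes of elliptic and hyperbolic equations. These results do not supply the rate for a general system.

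We show that every identified system has a nonparametric dimension $D$, that $D$ is rational, and that it is given by a single formula. The operators may have any order and type, and $g$ need not itself be among the measurements.

The difficulty is that Fourier series do not diagonalize the problem on a bounded domain. The hardest functions to detect may be concentrated near faces and edges, and these correspond to complex frequencies. The fundamental principle of Ehrenpreis [9] and Palamodov [16] describes exact solutions in terms of such frequencies. However, its estimates lose a power of the frequency, and a power of the frequency is exactly what we need to determine. We obtain estimates that lose only logarithms, by combining a uniform bound for polynomial identities with a division theorem of corona type. We do not identify the power of the logarithm, and we treat only integrated squared error on a cube.

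Section 2 defines the local inverses that govern the problem and evaluates them in examples. Section 3 introduces the estimator and states the minimax results. Section 4 applies them to the allocation of measurements. Proofs are in the Appendix.

Four cases indicate the range of behavior. (a) Data on a scalar $g$ and on all its mixed first derivatives in $p$ variables give $D=k-p$, as in [12]. (b) Data on a vector field and its strain give $D=\max(k-2,0)$. (c) Data on a vector field, its divergence and its curl give $D=k-1$. The excess over (b) comes from harmonic fields concentrated near the boundary. (d) When $k=3$, data on

$$g,\ \ \partial_1^2\partial_2^2g,\ \ \partial_3^2g\qquad\text{and on}\qquad g,\ \ \partial_1^2\partial_2^2g,\ \ (\partial_1\partial_2-\partial_3)^2g$$

give $D=1$ and $D=4/3$, respectively. These two symbols have comparable size at every complex frequency, and their derivative rows have the same common zeros. Hence no formula based only on sublevel sets of the symbol, or on its characteristic variety, can hold for all systems.

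## 2. Local inverses of the observed system.

2.1. *Main theorem about smoothed functionals.* Let $\Omega=[0,1]^k$. We write $|\cdot|$ for Euclidean and operator norms, $|\cdot|_\infty$ for the maximum norm, $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\|\cdot\|_d$ for that of the Sobolev space $H^d(\Omega)$.

Let $P(z)$, the symbol, be an $m\times r$ matrix of real polynomials in $k$ variables, of degree at most $d_0$, with rows $P_1,\dots,P_m$. The data are generated by

$$Y_{li}=P_l(\partial)g(X_{li})+\varepsilon_{li},\qquad 1\le i\le n_l,\quad 1\le l\le m. \tag{2.1}$$

Here $\|g\|_d\le1$ for an integer $d>d_0+k/2$, which makes the point values in (2.1) meaningful. Put $n=\max_l n_l$ and $L=\log n$, and assume that $n_l\ge n^\gamma$ for a fixed $\gamma>0$. Throughout, $n$ is sufficiently large. The letters $c,C$ denote positive constants that do not depend on the sample sizes or on the frequencies $R,\zeta$ introduced below.

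We assume that

$$P(z)\text{ has rank }r\text{ for every }z\in\mathbb C^k. \tag{2.2}$$

This holds whenever the components of $g$ are among the measurements. It is also necessary for identification, since $P(\zeta)v=0$ implies that $P(\partial)$ annihilates the real and imaginary parts of $e^{\zeta\cdot x}v$.

Given $\zeta=\eta+\mathrm i\xi\in\mathbb C^k$, define $\rho_j=\rho_j(\zeta)=1+|\eta_j|$ and

$$\Delta(\zeta)=\{z:|z_j-\zeta_j|<\rho_j/4\text{ for all }j\},\qquad d\mu(\zeta)=\prod_{j=1}^k\frac{d\xi_j\,d\eta_j}{\rho_j^2}.$$

The function $e^{\zeta\cdot x}$ lives in a region of width $1/\rho_j$ in direction $j$. Heuristically, $\Delta(\zeta)$ consists of the frequencies that cannot be distinguished from $\zeta$ there, and $\mu$ counts distinguishable frequencies. In one variable, a disc of radius $R\ge1$ about the origin has $\mu$-measure of order $R$. Our basic quantities are

$$\kappa(\zeta)=\inf\Big\{\sup_{z\in\Delta(\zeta)}|a(z)|:\ a\text{ is a holomorphic }r\times m\text{ matrix with }aP=I\text{ on }\Delta(\zeta)\Big\},$$

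$$T(R)=\int_{|\zeta|_\infty\le R}\kappa(\zeta)^2\,d\mu(\zeta). \tag{2.3}$$

By Montel's theorem, $\kappa$ is lower semicontinuous. By (2.2) and the Nullstellensatz, applied to the maximal minors, $P$ has a polynomial left inverse. Therefore

$$|P(\zeta)|^{-1}\le\kappa(\zeta)\le C(1+|\zeta|)^C. \tag{2.4}$$

Let $\kappa_n$ and $T_n$ be the same quantities for the weighted symbol $P^{(n)}=\operatorname{diag}(n_l^{1/2})P$. If all $n_l$ equal $n$, then $T_n=T/n$.

Next we define a smoother. Let $K_1$ be supported on $[0,\frac14]$, with $\int t^jK_1(t)\,dt=\delta_{j0}$ for $0\le j<d$ and $|K_1^{(j)}|\le C^{j+1}(j!)^2$ for all $j$. A suitable polynomial times $\exp\{-t^{-1}-(\frac14-t)^{-1}\}$ will do. With $K(t)=\prod_jK_1(t_j)$ and $R\ge1$, put

$$(\mathcal K_Ru)(x)=\int K(t)\,u\{x+s(x)t/R\}\,dt,$$

where $s(x)$ is diagonal, with $j$th entry $1$ if $x_j\le\frac12$ and $-1$ otherwise. The operators $\mathcal K_R$ are uniformly bounded on $L^2(\Omega)$, and Taylor's formula with integral remainder gives

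$$\|\mathcal K_Rg-g\|\le CR^{-d}\|g\|_d. \tag{2.5}$$

Finally, define

$$Q(u)=\|P^{(n)}(\partial)u\|^2+\|u\|_d^2,\qquad V(R)=\sum_{i=1}^r\int_\Omega\sup_{u\ne0}\frac{|(\mathcal K_Ru)_i(x)|^2}{Q(u)}\,dx. \tag{2.6}$$

THEOREM 1. *Under (2.2), $V(R)\le L^C\,T_n(RL^4)$ whenever $L^3\le R\le n$.*

By duality, the supremum in (2.6) is the least cost of writing $(\mathcal K_Ru)_i(x)$ as $\sum_l\int w_lP_l(\partial)u$ plus a remainder. The cost is $\sum_l\|w_l\|^2/n_l$ plus the squared norm of the remainder as a functional on $H^d$. Theorem 1 therefore plays the part, for a general system, of the explicit integral representation in [12].

2.2. *Application to particular systems.* The exponent $D$ announced in Section 1 is the growth exponent of $T(R)$. We compute it for cases (a)–(d), using the fact that $|z_j|\asymp|\zeta_j|$ on $\Delta(\zeta)$ when $|\zeta_j|\ge1$.

EXAMPLE 1. Let $r=1$, and let the rows be $z_1^{\beta_1}\cdots z_p^{\beta_p}$ for $\beta\in\{0,1\}^p$. Invert the monomial that has $\beta_j=1$ exactly when $|\zeta_j|\ge1$. With (2.4), this gives $\kappa\asymp\prod_{j\le p}(1+|\zeta_j|)^{-1}$. Hence $T(R)\asymp R^{k-p}$.

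EXAMPLE 2. Let $r=k$, and suppose that the $g_i$ and the strains $\partial_ig_j+\partial_jg_i$ are observed. Use the identity

$$z_j^2v_i=z_j(z_iv_j+z_jv_i)-\tfrac12z_i(2z_jv_j),$$

with $j$ chosen to maximize $|\zeta_j|$. It gives $\kappa\asymp(1+|\zeta|)^{-1}$, so $D=\max(k-2,0)$.

EXAMPLE 3. Let $r=k\ge2$, and suppose that $g$, its divergence and the components $\partial_ig_j-\partial_jg_i$ of its curl are observed. Since

$$(z\cdot z)v_i=z_i(z\cdot v)+\sum_jz_j(z_jv_i-z_iv_j),$$

we have $\kappa\asymp|\zeta|^{-1}$ when $|\zeta|\ge C$ and $|\eta|\le c|\zeta|$. The other points with $|\zeta|_\infty\le R$ have measure $O(R^{k-1})$, and $\kappa\le1$ there.

Conversely, take $\xi'\in\mathbb R^{k-1}$ with $R/4\le|\xi'|\le R/2$. At $z=(|\xi'|,\mathrm i\xi')$, all derivative rows annihilate the vector $v=z$. Thus $\kappa(\zeta)\ge1$ whenever $\Delta(\zeta)$ contains such a point. These $\zeta$ have measure at least $cR^{k-1}$, so $T(R)\asymp R^{k-1}$.

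EXAMPLE 4. Let $k=3$, $r=1$ and $u=z_1z_2$, and let the rows be $1$, $u^2$ and $(u-z_3)^2$. Put $U=(1+|\zeta_1|)(1+|\zeta_2|)$. The identity

$$z_3^3=(3z_3-2u)u^2+(z_3+2u)(u-z_3)^2$$

gives $\kappa\le C\min\{1,(U+|\zeta_3|)|\zeta_3|^{-3}\}$. The integral of $\kappa^2$ over $\zeta_3$ is therefore $O(U^{1/3})$. If $|\zeta_1|,|\zeta_2|\ge1$, then also $\kappa\le CU^{-2}$, and the integral is $O(U^{-3})$. It follows that $T(R)\le CR^{4/3}$.

For the converse, suppose that $|\zeta_1|<\frac18$ and $|\zeta_2|\ge\max(1,|\zeta_3|^3)$. Let $(a_0,a_1,a_2)$ be a left inverse bounded by $A$. Evaluating $aP=1$ and its $z_1$-derivative at $(0,\zeta_2,\zeta_3)$, we find

$$a_0+a_2\zeta_3^2=1,\qquad 2a_2\zeta_2\zeta_3=\partial_1a_0+\zeta_3^2\,\partial_1a_2.$$

Cauchy's inequality bounds both derivatives by $8A$, so $|a_2\zeta_3^2|\le8A$ and $A\ge1/9$. The part of this region with $|\zeta|_\infty\le R$ has measure of order $R^{4/3}$. Hence $D=4/3$.

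If the last row is replaced by $z_3^2$, then $|P(z)|$ changes by a bounded factor throughout $\mathbb C^3$. But now $\kappa\le C(1+|\zeta_3|)^{-2}$, while $\kappa\le CU^{-2}$ still holds when $|\zeta_1|,|\zeta_2|\ge1$. Also $\kappa\ge1$ near the line $z_1=z_3=0$. Thus $T(R)\asymp R$.

## 3. Estimation.

3.1. *Construction of the estimator.* Let $\tilde g$ minimize

$$\sum_{l,i}\{Y_{li}-P_l(\partial)u(X_{li})\}^2+\|u\|_d^2$$

over $u\in H^d(\Omega)$. This is a smoothing spline in the sense of Kimeldorf and Wahba [15], with a deliberately small penalty. Define $\hat V(R)$ as at (2.6), but with $Q$ replaced by

$$\hat Q(u)=\sum_{l,i}\{P_l(\partial)u(X_{li})\}^2+\|u\|_d^2.$$

Let $\hat R$ minimize $R^{-2d}+\hat V(R)$ over $R\in\{1,\dots,n\}$. Our estimator is

$$\hat g=\mathcal K_{\hat R}\,\tilde g.$$

The bandwidth is computed from the design points, $P$ and $d$. No evaluation of $\kappa$ is needed.

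3.2. *Optimal rates.* We impose the following conditions.

(3.1) For each $l$, the $X_{li}$ are independent and have a common density, bounded away from zero and infinity on $\Omega$. Given all design points, the vector of all errors has mean zero and covariance matrix at most $\sigma^2I$.

The densities need not be known or smooth. Different equations may share design points, and their errors may be correlated. Define

$$M_n=\inf_{\check g}\sup_{\|g\|_d\le1}E\|\check g-g\|^2,$$

where the infimum is over all estimators, and the errors are taken to be independent $N(0,\sigma^2)$ variables, independent of the design.

By (2.4), $c/n\le T_n(R)\le Cn^{-\gamma}R^C$ for $R\ge1$. Hence the equation

$$R_n^{2d}\,T_n(R_n)=1 \tag{3.2}$$

has a unique solution, and $n^c\le R_n\le Cn^{1/(2d)}$.

THEOREM 2. *Assume (2.2) and (3.1). Then*

$$M_n\ge cL^{-k}R_n^{-2d}\qquad\text{and}\qquad\sup_{\|g\|_d\le1}E\|\hat g-g\|^2\le L^CR_n^{-2d}.$$

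Thus $\hat g$ is minimax, up to logarithmic factors, for every identified system and all sample sizes allowed in Section 2.1. The next result shows that, with equal sample sizes, the rate always has the classical form.

THEOREM 3. *For every $P$ satisfying (2.2), there is a rational number $D\ge0$ such that, for all large $R$,*

$$cR^D\le T(R)\le R^D(\log R)^C.$$

*If (3.1) holds and $n_1=\dots=n_m=n$, then for every integer $d>d_0+k/2$,*

$$c(\log n)^{-k}\,n^{-2d/(2d+D)}\le M_n\le(\log n)^C\,n^{-2d/(2d+D)},$$

*and $\hat g$ attains the upper bound.*

**4. Allocation of measurements.** Theorem 2 shows when further derivative measurements are worth taking. Consider a vector field in $k\ge2$ dimensions, with $n_0$ observations on each component and $n_\partial$ on each derivative row. Let $\approx$ denote equality up to logarithmic factors, and put

$$\psi=\min\{n_0^{-2d/(2d+k)},\ n_\partial^{-2d/(2d+k-2)}\}.$$

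For divergence and curl data, the calculation in Example 3 gives

$$T_n(R)\approx\frac{R^{k-1}}{n_0}+\frac{R^k}{n_0+n_\partial R^2},\qquad\text{so}\qquad M_n\approx n_0^{-2d/(2d+k-1)}+\psi.$$

For strain data, the first term of $T_n$ becomes $1/n_0$, and $M_n\approx n_0^{-1}+\psi$.

Both kinds of data begin to help at $n_\partial\approx n_0^{1-2/(2d+k)}$. Divergence and curl data stop helping at $n_\partial\approx n_0^{1-1/(2d+k-1)}$, when they are still much scarcer than the function values. Strain data continue to help until $n_\partial\approx n_0^{1+(k-2)/(2d)}$.

## APPENDIX: PROOFS

**A.1. Polynomial identities of bounded degree.** We first replace holomorphic inverses by polynomial identities. The proof uses division by a perturbed Gröbner basis in a weighted norm, a device that goes back to Grauert [11]. See [5] for a recent uniform version.

LEMMA 1. *Let $G$ be a matrix of complex polynomials in $w\in\mathbb C^k$, of degree at most $d_0$. Let $v$ be a polynomial vector, of any degree, with $Gv=0$ and $|v|\le1$ on the closed unit polydisc. Then there is a polynomial vector $v'$, of degree at most $N$, with $Gv'=0$, $v'(0)=v(0)$ and $|v'|\le C$ on that polydisc. The constants $N$ and $C$ depend only on $k$, $d_0$ and the numbers of rows and columns of $G$.*

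PROOF. Suppose not. Then there are pairs $(G_\nu,v_\nu)$ for which the conclusion fails with $N=C=\nu$. Homogenize the entries of $G_\nu$ to degree $d_0$, using a variable $w_0$. Let $M^\nu=\bigoplus_sM_s^\nu$ be the kernel of the resulting matrix in $\mathbb C[w_0,\dots,w_k]^p$, where $p$ is the number of columns. Setting $w_0=1$ identifies $M_s^\nu$ with the solutions of $G_\nu v=0$ of degree at most $s$.

Only finitely many Hilbert functions $s\mapsto\dim M_s^\nu$ occur. Indeed, the Hilbert function of the kernel is determined by that of the cokernel. By the graded form of generic freeness ([10], Theorem 14.4), the latter is constant on a nonempty Zariski open subset of any irreducible variety of matrices, and Noetherian induction applies.

Pass to a subsequence along which the Hilbert function is fixed and, for each $s$, $M_s^\nu$ converges in the Grassmannian to a space $M_s$. Then $M=\bigoplus_sM_s$ is a graded submodule with the same Hilbert function.

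Choose positive numbers $\lambda_1,\dots,\lambda_k,\lambda'_1,\dots,\lambda'_p$ that are linearly independent over $\mathbb Q$. Give the monomial $w_0^{\alpha_0}w^\alpha e_i$ the weight $\lambda\cdot\alpha+\lambda_i'$. Monomials of equal degree have distinct weights. Call the monomial of least weight in a homogeneous vector its leading monomial.

The leading monomials of homogeneous elements of $M$ span a submodule $J$, with $\dim J_s=\dim M_s$. It is generated by finitely many monomials $t_\tau$. Each $t_\tau$ is the leading monomial, with coefficient one, of some homogeneous $f_\tau\in M$.

Let $[\![v]\!]$ be the sum of the absolute coefficients of $v$, each multiplied by $\theta^{\text{weight}}$. Fix $\theta\in(0,1)$ so small that $\theta^{\lambda_j}\le\frac12$ and $[\![f_\tau-t_\tau]\!]\le\frac14[\![t_\tau]\!]$ for all $j,\tau$. For large $\nu$ there are then $f_\tau^\nu\in M^\nu$, of the same degree as $f_\tau$, with $[\![f^\nu_\tau-t_\tau]\!]\le\frac12[\![t_\tau]\!]$.

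Write each monomial $t\in J$ as $x_tt_{\tau(t)}$, with $x_t$ a scalar monomial, and define $\Psi t=x_tf^\nu_{\tau(t)}$. The linear map $\Psi:J_s\to M_s^\nu$ satisfies $[\![\Psi y-y]\!]\le\frac12[\![y]\!]$. It is therefore injective, and bijective because the dimensions agree. Moreover, $[\![y]\!]\le2[\![\Psi y]\!]$.

By Cauchy's inequalities, the homogenization of $v_\nu$ has norm at most $p2^k$. Hence it equals $\sum_tc_tx_tf^\nu_{\tau(t)}$, with $|c_t|[\![t]\!]\le p2^{k+1}$. Retain only the terms in which $x_t$ is a power of $w_0$, and set $w_0=1$. There is at most one such term for each $\tau$, and for it $[\![t]\!]=[\![t_\tau]\!]$. The resulting solution agrees with $v_\nu$ at $0$, and its degree and size are bounded independently of $\nu$. This is a contradiction. $\square$

Given constants $N$ and $A_0$, a *local identity* for $P$ at $\zeta$ is a pair $(b,q)$, consisting of an $r\times m$ polynomial matrix and a scalar polynomial, both of degree at most $N$, such that

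$$bP=qI,\qquad q(\zeta)=1,\qquad|q|\le A_0\ \text{ on }\Delta(\zeta).$$

Let $\kappa^*(\zeta)$ be the infimum of $\sup_{\Delta(\zeta)}|b|$ over local identities. We claim that $N$ and $A_0$ can be chosen, depending only on $k,d_0,r,m$, so that

$$|P(\zeta)|^{-1}\le\kappa^*(\zeta)\le C\kappa(\zeta), \tag{A.1}$$

with $C$ also depending only on these numbers.

The first inequality is clear. For the second, take a holomorphic left inverse bounded by $2\kappa$. One of its Taylor polynomials, $a$ say, satisfies $|a|\le3\kappa$ and $|aP-I|\le\frac12$ on the closed concentric polydisc of half the radius. Put $q=\det(aP)$ and $b=\operatorname{adj}(aP)\,a$. Then $bP=qI$, and on that polydisc $|q|\ge2^{-r}$ and $|q|+|b|/\kappa\le C$.

Rescale that polydisc to the unit polydisc, apply Lemma 1 to the solution $(b/\kappa,q)$ of the linear system $(b/\kappa)(\kappa P)-qI=0$, and divide by $q(\zeta)$. Polynomials of degree at most $N$ have comparable suprema on the two polydiscs, so (A.1) follows.

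Define $\kappa_n^*$, $T^*$ and $T_n^*$ in the obvious way. Then $c/n\le T_n^*(R)\le CT_n(R)$ for $R\ge1$.

**A.2. A division lemma.** Fix $W\ge1$ and $0<\epsilon\le\frac12$. Let $\mathbb H=\{z:\operatorname{Re}z_j<W\text{ for all }j\}$ and $\delta_j=W-\operatorname{Re}z_j$, and put

$$\|F\|_*^2=\int_{\mathbb H}|F|^2\prod_j\delta_j^{\epsilon-1},$$

the integral being with respect to Lebesgue measure.

We use the Paley–Wiener description of this space, obtained by Fourier transformation in $\operatorname{Im}z$. A holomorphic $F$ with finite norm is the Laplace transform $\hat f(z)=\int f(y)e^{z\cdot y}dy$ of a function $f$ supported in $[0,\infty)^k$, and

$$\|F\|_*^2=(2\pi)^k\int|f|^2\prod_j\{\Gamma(\epsilon)(2y_j)^{-\epsilon}e^{2Wy_j}\}\,dy\ \ge\int|f|^2e^{W\sum_jy_j}\,dy. \tag{A.2}$$

The next lemma is a relative of the $H^2$ corona theorem for the polydisc [17]. Its proof follows Hörmander's Koszul complex argument [14].

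LEMMA 2. *Let $q:\mathbb H\to\mathbb C^M$ be holomorphic with $0<|q|\le1$, and let $F$ be holomorphic with $\|F|q|^{-2k-1}\|_*<\infty$. Then $F=\sum_ih_iq_i$ for a holomorphic vector $h$ satisfying*

$$\|h\|_*\le C\epsilon^{-k}\,\|F|q|^{-2k-1}\|_*,$$

*where $C$ depends only on $k$.*

PROOF. *Step 1: one variable.* We show that $\partial/\partial\bar z$ has a right inverse $S:L^2(\delta^{1+\epsilon})\to L^2(\delta^{\epsilon-1})$ of norm at most $C/\epsilon$.

After Fourier transformation in $\operatorname{Im}z$, and up to a constant factor, the equation is $v'(\delta)+yv(\delta)=u(\delta)$, with a real parameter $y$. Take

$$v(\delta)=\int_{\delta_0}^\delta e^{-y(\delta-s)}u(s)\,ds,$$

where $\delta_0=1/y$ if $y>0$ and $\delta_0=\infty$ otherwise. For $\delta<\delta_0$ we have $|v(\delta)|\le e\int_\delta^\infty|u|$, and we apply Hardy's inequality

$$\int_0^\infty\Big(\int_\delta^\infty|u|\Big)^2\delta^{\epsilon-1}d\delta\le\frac4{\epsilon^2}\int_0^\infty|u|^2\delta^{1+\epsilon}d\delta.$$

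For $\delta>\delta_0$ we have

$$\delta^{(\epsilon-1)/2}|v(\delta)|\le\int_0^\delta ye^{-y(\delta-s)}s^{(1+\epsilon)/2}|u(s)|\,ds,$$

and we apply Young's inequality. This proves the claim.

Let $\mathcal B$ be the orthogonal projection onto the holomorphic functions in $L^2(\delta^{\epsilon-1})$, and replace $S$ by $(I-\mathcal B)S$. Then $S(\partial v/\partial\bar z)=v-\mathcal Bv$ whenever $v$ and $\partial v/\partial\bar z$ lie in the respective spaces.

*Step 2: forms.* For $u=\sum_Ju_J\,d\bar z_J$, put $\|u\|_*^2=\sum_J\|u_J\prod_{j\in J}\delta_j\|_*^2$. We show that every $\bar\partial$-closed form $u$ of positive degree and finite norm equals $\bar\partial v$, with $\|v\|_*\le C\epsilon^{-1}\|u\|_*$.

Write $u=d\bar z_1\wedge\alpha+\beta$, with $\alpha,\beta$ free of $d\bar z_1$. Let $\bar\partial'$ act in the remaining variables, and let $S_1,\mathcal B_1$ act in $z_1$. Closedness gives $\partial\beta/\partial\bar z_1=\bar\partial'\alpha$. Pairing with test functions of the remaining variables and using Step 1, we get $\beta-\mathcal B_1\beta=\bar\partial'S_1\alpha$. Thus

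$$u=\bar\partial(S_1\alpha)+\mathcal B_1\beta.$$

The remainder is closed, is free of $d\bar z_1$, and has norm at most $\|u\|_*$. Repeat in $z_2,\dots,z_k$, after which nothing remains. The same bound holds for forms with coefficients in any finite-dimensional Hilbert space.

*Step 3: division.* Work in the exterior algebra generated by $d\bar z_1,\dots,d\bar z_k$ and the standard basis $e_1,\dots,e_M$. Let $\iota$ be contraction with $q$, so that $\iota e_i=q_i$. Then $\iota^2=0$, $\iota\bar\partial=-\bar\partial\iota$, and $\iota$ has norm at most $1$. Put

$$\varsigma=|q|^{-2}\sum_i\bar q_ie_i,\qquad u_s=F\varsigma\wedge(\bar\partial\varsigma)^s.$$

Since $\iota\varsigma=1$, we have $\iota u_0=F$ and $\bar\partial u_s=\iota u_{s+1}$, with $u_{k+1}=0$. Cauchy's inequality gives $\delta_j|\partial q/\partial z_j|\le1$, whence $\delta_j|\partial\varsigma/\partial\bar z_j|\le C|q|^{-2}$. Therefore $\|u_s\|_*\le C\|F|q|^{-2k-1}\|_*$ for $s\le k$.

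Starting from $v_{k+1}=0$, use Step 2 to solve $\bar\partial v_s=u_s+\iota v_{s+1}$ for $s=k,\dots,1$. Each right-hand side is closed, because its $\bar\partial$ equals $\iota u_{s+1}-\iota\bar\partial v_{s+1}=0$. For the same reason, $h=u_0+\iota v_1$ is holomorphic. It satisfies $\iota h=F$ and the stated bound. $\square$

**A.3. Proof of Theorem 1.** We prove the stronger inequality

$$V(R)\le L^C\,T_n^*(RL^4),\qquad L^3\le R\le n. \tag{A.3}$$

Take $W=\lceil L^2\rceil$ and $\epsilon=1/L$. Call a quantity *negligible* if it is $O(n^{-A})$ for every $A$. We allow complex-valued $u$, which does not alter $V$.

*Step 1: reduction to eigenvalues.* Divide $\Omega$ into $(2W)^k$ equal cubes. It suffices to bound the contribution of one cube $B$ to the integral in (2.6). A reflection $x_j\mapsto1-x_j$ changes the sign of $z_j$ in the symbol and leaves $T_n^*$ unchanged. We may therefore assume that $B\subset[0,\frac12]^k$. Move the origin to the lower corner of $B$.

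For a row vector $\phi\in L^2(B)$, we have $\int_B\phi\,\mathcal K_Ru=\int fu$, where $f$ is the convolution of $\phi$ with $R^kK(R\,\cdot)$. The function $f$ is supported in $[0,1/W]^k$, and its Laplace transform is

$$F(z)=\hat\phi(z)\hat K(z/R).$$

The contribution of $B$ is the trace of the quadratic form $\mathcal V(\phi)=\sup_u|\int fu|^2/Q(u)$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues. Since $Q(u)\ge\|u\|_d^2$, and the embedding of $H^d$ in $L^2$ has singular values $O(i^{-d/k})$, we have $\lambda_i\le Ci^{-2d/k}$. As $2d\ge k+1$,

$$\sum_{i>n^k}\lambda_i\le C/n. \tag{A.4}$$

*Step 2: cells.* Write $\theta\Delta(\zeta)$ for the concentric polydisc with radii multiplied by $\theta$. By the Schwarz lemma, we can fix $\theta\le\frac12$ so that every local identity at $\zeta$ has $|q|\ge\frac12$ on $\theta\Delta(\zeta)$.

In each variable, cut the strips $2^i\le1+|\eta|<2^{i+1}$ into squares whose side is a small fixed multiple of $2^i$. Call products of these squares *cells*. Each cell $E$ has $\mu(E)\ge c$, and $E\subset\theta\Delta(\zeta)$ for all $\zeta\in E$.

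Let $\mathcal E$ be the set of cells that meet $\mathbb H_0=\mathbb H\cap\{|z|_\infty\le RL^3\}$. For each $E\in\mathcal E$, choose a point $\zeta_E\in E$ and a local identity $(b_E,q_E)$ for $P^{(n)}$ at $\zeta_E$, such that

$$\kappa_E:=\sup_{\Delta(\zeta_E)}|b_E|\le2\inf_E\kappa_n^*.$$

Then

$$\sum_{E\in\mathcal E}\kappa_E^2\le C\,T_n^*(RL^4). \tag{A.5}$$

Writing $\zeta=\zeta_E$ and $\rho_j=\rho_j(\zeta)$, define

$$\omega_E(z)=\prod_j\Big(\frac{\rho_j}{p_j-z_j}\Big)^{N+2},\qquad p_j=2W+2\rho_j+\mathrm i\operatorname{Im}\zeta_j.$$

For $z\in\mathbb H$, we have $|p_j-z_j|\ge W+2\rho_j$ and $|p_j-\zeta_j|\le2W+3\rho_j$. Hence $\rho_j+|z_j-\zeta_j|\le4|p_j-z_j|$. Because $q_E$ and $b_E$ have degree at most $N$, it follows that

$$|\omega_E|\,(|q_E|+|b_E|/\kappa_E)\le C\prod_j(1+|z_j-\zeta_j|/\rho_j)^{-2}.$$

Square this, sum over $E$, and compare the sum with a $\mu$-integral. Integration in $\xi_j$ leaves $C\int d\eta_j/\rho_j\le CL$ in each variable. Thus

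$$\sum_E|\omega_Eq_E|^2+\sum_E|\omega_Eb_E|^2/\kappa_E^2\le CL^k\quad\text{on }\mathbb H. \tag{A.6}$$

On the other hand, $|p_j-z_j|\le6W\rho_j$ on $E$, so

$$|\omega_Eq_E|\ge L^{-C}\quad\text{on }E\cap\mathbb H. \tag{A.7}$$

*Step 3: removing cells with large inverses.* Fix $t\ge0$. Call $E\in\mathcal E$ *bad* if $\kappa_E>t$, and *good* otherwise. Suppose that $\|\phi\|=1$, and that all derivatives of $\hat\phi$ of order less than $W$ vanish at $\zeta_E$ for each bad $E$. This imposes at most $rW^k$ linear conditions per bad cell.

Since $B$ has side $1/(2W)$, both $|\hat\phi(z)|$ and $\int|\hat\phi(\eta+\mathrm i\xi)|^2d\xi$ are bounded by $C$ when all real parts are at most $3W$. This region contains every $\Delta(\zeta_E)$. Also, integration by parts and the bounds on the derivatives of $K_1$ give

$$|\hat K(z/R)|\le C\prod_j\exp(-c|z_j/R|^{1/2})\quad\text{on }\mathbb H.$$

Integrating first in $\xi$, we obtain $\|F\|_*^2\le C(R^\epsilon/\epsilon)^k\le CL^k$.

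The contribution to $\|F\|_*^2$ from $\mathbb H\setminus\mathbb H_0$ carries an extra factor $\exp(-cL^{3/2})$, and is negligible. On a bad cell, the Schwarz lemma gives $|\hat\phi|\le C2^{-W}$. The weighted volume of $\mathbb H_0$ is at most $n^C$. Hence the part of $\|F\|_*$ arising outside the good cells is negligible.

*Step 4: representing the functional.* Let $q$ be the vector whose entries are the constant $n^{-k}$ and the functions $\omega_Eq_E$ for good $E$, all divided by $CL^{k/2}$. By (A.6), $|q|\le1$. By (A.7), $|q|\ge L^{-C}$ on the good cells, and $|q|\ge n^{-k-1}$ everywhere. Step 3 therefore gives $\|F|q|^{-2k-1}\|_*\le L^C$.

Apply Lemma 2 to each component of $F$. We obtain holomorphic row vectors $h_0$ and $h_E$, of total norm at most $L^C$, such that

$$F=\sum_{E\text{ good}}h_E\,\omega_Eq_E+n^{-k}h_0=\Big(\sum_{E\text{ good}}h_E\,\omega_Eb_E\Big)P^{(n)}+n^{-k}h_0.$$

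By (A.6) and the Cauchy–Schwarz inequality, the sum in parentheses has norm at most $L^Ct$. By (A.2), that sum and $h_0$ are the Laplace transforms of functions $w$ and $f_0$, supported in $[0,\infty)^k$, with

$$\int|w|^2e^{W\sum y_j}dy\le L^Ct^2,\qquad\int|f_0|^2\,dy\le L^C.$$

On the imaginary axes, the identity for $F$ is the Fourier transform of the statement

$$\int fv=\int w\,P^{(n)}(\partial)v+n^{-k}\int f_0v,\qquad v\in H^d(\mathbb R^k).$$

Let $v$ agree with $u$ on $[0,\frac14]^k$ and have Sobolev norm at most $C\|u\|_d$. The part of the integral involving $w$ that comes from this cube is at most $L^Ct\,Q(u)^{1/2}$. The rest of that integral is at most $L^Ct\,e^{-W/8}n^{1/2}\|u\|_d$. We conclude that

$$\mathcal V(\phi)\le L^C(t^2+n^{-2k}).$$

*Step 5: summation.* Let $t_1\ge t_2\ge\cdots$ list the $\kappa_E$, followed by zeros. With $t=t_{i+1}$ there are at most $i$ bad cells. By the min–max principle,

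$$\lambda_{irW^k+1}\le L^C(t_{i+1}^2+n^{-2k}),\qquad i\ge0.$$

Hence $\sum_{i\le n^k}\lambda_i\le L^C(\sum_E\kappa_E^2+n^{-k})$. Together with (A.4), (A.5) and $T_n^*\ge c/n$, this proves (A.3).

**A.4. Proof of Theorem 2.**

*Upper bound.* Condition on the design. Let $\mathcal S$ map $u\in H^d$ to the vector of values $P_l(\partial)u(X_{li})$, and put $\mathcal T=\mathcal S^*\mathcal S+I$. Then $\tilde g-g=\mathcal T^{-1}(\mathcal S^*\varepsilon-g)$. For a functional with representer $\varphi\in H^d$,

$$E\langle\varphi,\tilde g-g\rangle_d^2\le\sigma^2|\mathcal S\mathcal T^{-1}\varphi|^2+\|\mathcal T^{-1}\varphi\|_d^2\le C\langle\varphi,\mathcal T^{-1}\varphi\rangle_d=C\sup_u\frac{\langle\varphi,u\rangle_d^2}{\hat Q(u)}.$$

Apply this to the functionals $(\mathcal K_{\hat R}u)_i(x)$ and use (2.5). The conditional risk of $\hat g$ is then at most $C\min_R\{R^{-2d}+\hat V(R)\}$. Taking $R=1$ shows that this is always bounded.

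To compare $\hat Q$ with $Q$, put $s=d-d_0>k/2$. We use the following sampling inequality [1]. If $1/h$ is a sufficiently large integer, and $Z$ contains one point from each of the $h^{-k}$ subcubes of side $h$, then

$$\|v\|^2\le C\Big\{h^k\sum_{x\in Z}v(x)^2+h^{2s}\|v\|_s^2\Big\}\qquad\text{for all }v\in H^s(\Omega).$$

Take $h\asymp n_l^{-1/(2s)}$, so that $n_lh^k\ge n^c$. By Chernoff's bound, every subcube contains at least $cn_lh^k$ of the points $X_{li}$, except on an event of negligible probability. Summing the inequality over that many disjoint selections $Z$, we obtain

$$n_l\|v\|^2\le C\Big\{\sum_iv(X_{li})^2+\|v\|_s^2\Big\}.$$

With $v=P_l(\partial)u$, this shows that $Q\le C\hat Q$, and hence $\hat V\le CV$, outside an event of negligible probability. By (A.3), for integers $R\in[L^3,n]$,

$$\sup_{\|g\|_d\le1}E\|\hat g-g\|^2\le CR^{-2d}+L^C\,T_n^*(RL^4). \tag{A.8}$$

Now take $R=\lfloor R_n/L^4\rfloor$, and use $T_n^*\le CT_n$ and (3.2).

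*Lower bound.* Put $R=R_n$. We construct one hard-to-detect function at each frequency, and then select a nearly orthogonal family of them.

*Step 1: one frequency.* Fix $\zeta$ with all $\eta_j\le0$, and write $\kappa_n=\kappa_n(\zeta)$. Consider row vectors that are holomorphic on $\Delta(\zeta)$ and continuous on its closure, with the supremum norm $\|\cdot\|_\Delta$. Put $c_0=1/(4\sqrt r)$. At least one unit row vector $e_{i_0}$ lies outside the open, convex, balanced set

$$\{aP^{(n)}+e:\ \|a\|_\Delta<c_0\kappa_n,\ \|e\|_\Delta<c_0\}.$$

Otherwise, stacking rows would give a matrix $a$ with $|a|\le\kappa_n/4$ and $|aP^{(n)}-I|\le\frac14$. Then $(aP^{(n)})^{-1}a$ would be a left inverse bounded by $\kappa_n/3$, which is impossible.

By the Hahn–Banach theorem, there is a linear functional $\Lambda_\zeta$ such that

$$\Lambda_\zeta(e_{i_0})=1,\qquad|\Lambda_\zeta(e)|\le\|e\|_\Delta/c_0,\qquad|\Lambda_\zeta(aP^{(n)})|\le\|a\|_\Delta/(c_0\kappa_n).$$

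Let $u_\zeta(x)$ have components $\Lambda_\zeta(e^{z\cdot x}e_i)$, $1\le i\le r$, where the functional acts in $z$. Then $P_l^{(n)}(\partial)u_\zeta(x)=\Lambda_\zeta(e^{z\cdot x}P_l^{(n)})$. On $\Delta(\zeta)$ we have $\operatorname{Re}z_j\le1-3\rho_j/4$, so

$$|e^{z\cdot x}|\le C\prod_je^{-3\rho_jx_j/4}\quad(x\in\Omega),\qquad\|P^{(n)}(\partial)u_\zeta\|^2\le\frac{C}{\kappa_n^2\prod_j\rho_j}. \tag{A.9}$$

*Step 2: selecting frequencies.* Partition $\{|\zeta|_\infty\le R\}$ according to the signs of the $\eta_j$ and the dyadic ranges $\varrho_j\le\rho_j<2\varrho_j$. One of these $O(L^k)$ classes carries at least $cL^{-k}$ of the integral $T_n(R)$. After reflecting coordinates, we may assume that all $\eta_j\le0$ in that class.

Cut the class into tiles $\nu_j\varrho_j\le\xi_j<(\nu_j+1)\varrho_j$, where $\nu\in\mathbb Z^k$. Each tile has measure at most $1$. In each nonempty tile, choose a point at which $\kappa_n^2$ is at least half its supremum over the tile.

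Let $J$ be a large integer, depending only on $k$ and $r$. Retain the points belonging to a suitable residue class of $\nu$ modulo $J$ and a suitable value of $i_0$. This gives a finite set $Z$ with

$$\Sigma:=\sum_{\zeta\in Z}\kappa_n(\zeta)^2\ge cL^{-k}\,T_n(R). \tag{A.10}$$

*Step 3: near orthogonality.* We use the expansion argument of Duffin and Eachus [8]. For $\zeta\in Z$, let $\xi^\zeta=(\nu_j\varrho_j)_j$. The functions $e^{\mathrm i\xi^\zeta\cdot y}$ are orthogonal on the box $B=\prod_j[0,2\pi/(J\varrho_j)]\subset\Omega$, whose volume we denote by $|B|$. For $y\in B$ and $z\in\Delta(\zeta)$, we have $|y_j(z_j-\mathrm i\xi_j^\zeta)|\le8\pi/J$.

Let $\Lambda'_\zeta$ be any functionals, of norm at most $A$, on scalar functions on $\Delta(\zeta)$. Expand $e^{(z-\mathrm i\xi^\zeta)\cdot y}$ in its power series, and use orthogonality in each term. For any coefficient vector $\beta=(\beta_\zeta)$, this gives

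$$\Big\|\sum_\zeta\beta_\zeta\{\Lambda'_\zeta(e^{z\cdot y})-\Lambda'_\zeta(1)e^{\mathrm i\xi^\zeta\cdot y}\}\Big\|_{L^2(B)}\le A(e^{8\pi k/J}-1)\,|B|^{1/2}|\beta|. \tag{A.11}$$

Put $U_\zeta=|B|^{-1/2}u_\zeta$. We claim that

$$\Big\|\sum\beta_\zeta U_\zeta\Big\|\ge\tfrac12|\beta|,\qquad\Big\|\sum\beta_\zeta U_\zeta\Big\|_d\le CR^d|\beta|,\qquad\|P^{(n)}(\partial)U_\zeta\|\le C/\kappa_n(\zeta). \tag{A.12}$$

For the first inequality, apply (A.11) with $\Lambda'_\zeta(f)=\Lambda_\zeta(fe_{i_0})$, and choose $J$ so that $(e^{8\pi k/J}-1)/c_0\le\frac12$.

For the second, cover $\Omega$ by nonoverlapping translates $x^0+B$. On each translate, apply (A.11) with $\Lambda'_\zeta(f)=\Lambda_\zeta(z^\alpha e^{z\cdot x^0}fe_i)$, where $\alpha$ has order at most $d$. By (A.9), we may take $A=CR^d\prod_je^{-3\varrho_jx_j^0/4}$. The squares of these bounds form a geometric series over the translates, with sum at most $CR^{2d}$.

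The third inequality follows directly from (A.9).

*Step 4: testing.* For $s\in\{0,1\}^Z$, define

$$u_s=\tau\sum_{\zeta\in Z}s_\zeta\,\kappa_n(\zeta)U_\zeta,\qquad\tau^2=c\min\{1,R^{-2d}/\Sigma\}.$$

For small $c$, (A.12) gives $\|u_s\|_d\le1$. The $u_s$ are complex, so consider two independent copies of the Gaussian experiment, generated by $\operatorname{Re}u_s$ and $\operatorname{Im}u_s$. Applying an estimator of $g$ to each copy gives an estimator of $u_s$, with at most twice its maximum risk.

If $s$ and $s'$ differ in one coordinate, the Kullback–Leibler divergence between the corresponding laws is at most $C\|P^{(n)}(\partial)(u_s-u_{s'})\|^2\le C\tau^2\le\frac12$.

We finish with Assouad's argument ([18], Chapter 2). Replace the estimator by the nearest $u_{\hat s}$, which at most doubles its error. Under the uniform prior on $s$, Pinsker's inequality shows that each $\hat s_\zeta$ is wrong with probability at least $\frac14$. By the first part of (A.12), together with (A.10) and (3.2),

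$$M_n\ge c\tau^2\Sigma\ge c\min\{L^{-k}T_n(R),R^{-2d}\}=cL^{-k}R_n^{-2d}.$$

**A.5. Proof of Theorem 3.** The definition of $\kappa^*$ involves only polynomials of bounded degree. By the Tarski–Seidenberg theorem, $\kappa^*$ is therefore semialgebraic. It is locally bounded, by (A.1) and (2.4), and the density of $\mu$ is semialgebraic. Hence $T^*(R)$ is the finite volume of a semialgebraic set depending on the parameter $R$.

By the theorem of Comte, Lion and Rolin [3], such a volume is a polynomial in globally subanalytic functions of the parameter and their logarithms. Globally subanalytic functions of one variable have convergent Puiseux expansions at infinity. It follows that

$$T^*(R)\sim cR^D(\log R)^b$$

for a rational $D$ and an integer $b\ge0$. Since $T^*$ is positive and increasing, $D\ge0$. By (A.1), $T(R)\ge cR^D$ for large $R$.

Now take all $n_l=n$, so that $T_n=T/n$ and $T_n^*=T^*/n$. Fix any integer $d>d_0+k/2$. Using (A.8) with $R=\lfloor n^{1/(2d+D)}\rfloor$, we find that the maximum risk of $\hat g$ is at most $L^Cn^{-2d/(2d+D)}$. Also, $n=R_n^{2d}T(R_n)\ge cR_n^{2d+D}$, so Theorem 2 gives the stated lower bound on $M_n$.

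It remains to bound $T$ above. Comparing the upper bound just obtained with the lower bound in Theorem 2, we get $R_n^{-2d}\le L^Cn^{-2d/(2d+D)}$. Hence

$$R_n\ge L^{-C}n^{1/(2d+D)},\qquad T(R_n)=nR_n^{-2d}\le L^Cn^{D/(2d+D)}.$$

Given a large $R$, take $n=\lceil R^{2d+D}(\log R)^{C'}\rceil$, with $C'$ so large that $R_n\ge R$. Then $T(R)\le T(R_n)\le R^D(\log R)^C$, which completes the proof.

## REFERENCES

[1] Arcangéli, R., López de Silanes, M. C. and Torrens, J. J. (2007). An extension of a bound for functions in Sobolev spaces, with applications to $(m,s)$-spline interpolation and smoothing. *Numer. Math.* **107** 181–211.

[2] Brogat-Motte, L., Bona-Pellissier, J., Meanti, G. and Rosasco, L. (2026). Fast learning rates for physics-informed kernel methods. arXiv:2609.18901.

[3] Comte, G., Lion, J.-M. and Rolin, J.-P. (2000). Nature log-analytique du volume des sous-analytiques. *Illinois J. Math.* **44** 884–888.

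[4] Dai, X. and Chien, P. (2017). Minimax optimal rates of estimation in functional ANOVA models with derivatives. arXiv:1706.00850.

[5] Ding, L., Fang, X. and Tang, X. (2026). The homogeneous Arveson–Douglas theorem. arXiv:2611.41335.

[6] Doumèche, N. (2026). Minimax rates for imperfect physics-informed regression. arXiv:2610.29532.

[7] Doumèche, N., Bach, F., Biau, G. and Boyer, C. (2024). Physics-informed machine learning as a kernel method. In *Proc. Conference on Learning Theory*. arXiv:2402.07514.

[8] Duffin, R. J. and Eachus, J. J. (1942). Some notes on an expansion theorem of Paley and Wiener. *Bull. Amer. Math. Soc.* **48** 850–855.

[9] Ehrenpreis, L. (1970). *Fourier Analysis in Several Complex Variables*. Wiley, New York.

[10] Eisenbud, D. (1995). *Commutative Algebra with a View Toward Algebraic Geometry*. Springer, New York.

[11] Grauert, H. (1972). Über die Deformation isolierter Singularitäten analytischer Mengen. *Invent. Math.* **15** 171–198.

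[12] Hall, P. and Yatchew, A. (2007). Nonparametric estimation when data on derivatives are available. *Ann. Statist.* **35** 300–323.

[13] Hall, P. and Yatchew, A. (2010). Nonparametric least squares estimation in derivative families. *J. Econometrics* **157** 362–374.

[14] Hörmander, L. (1967). Generators for some rings of analytic functions. *Bull. Amer. Math. Soc.* **73** 943–949.

[15] Kimeldorf, G. and Wahba, G. (1971). Some results on Tchebycheffian spline functions. *J. Math. Anal. Appl.* **33** 82–95.

[16] Palamodov, V. P. (1970). *Linear Differential Operators with Constant Coefficients*. Springer, Berlin.

[17] Treil, S. and Wick, B. D. (2005). The matrix-valued $H^p$ corona problem in the disk and polydisk. *J. Funct. Anal.* **226** 138–172.

[18] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.
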